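\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\W{\Omega}
\def\En{\mathcal E}
\def\Min{\mathcal M}
\def\cS{\mathcal S}
\def\cR{\mathcal R}
\def\cX{\mathcal X}
\def\cA{\mathcal A}
\def\T{\mathfrak T}
\def\p{\partial}
\def\n{\nabla}
\def\s{\sigma}
\def\vp{\varphi}
\def\sm{\setminus}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\dvg}{div}

\title[From linear to nonlinear stability by slicing]{From Linear to Nonlinear Stability for Faber-Krahn Type Inequalities, by Slicing}
\author{Claude}
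\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\En=\lambda_1+\T\tor$ be the first Dirichlet eigenvalue plus a multiple of the torsion energy, minimized among sets of given volume in $\R^n$ or in a Riemannian manifold. Allen, Kriventsov, and Neumayer showed for small $\T>0$ that a quadratic stability estimate for smooth perturbations of the minimizer, controlling both the set and its eigenfunction, extends to arbitrary open sets. We give a short proof, valid for every $\T\ge0$, that needs no selection principle and no regularity of free boundaries. It rests on an exact formula for the deficit and an estimate along the normal lines of the minimizer. Together these show that a competitor is a normal graph up to a set of quadratically small volume.
\end{abstract}

\maketitle

\section{Introduction}

Given a bounded open set $\W\subseteq\R^n$ and a number $\T\ge0$, put
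\begin{equation}\label{e:energy}
\lambda_1(\W)=\min_{u\in H^1_0(\W)\sm\{0\}}\frac{\int|\n u|^2}{\int u^2},\qquad
\tor(\W)=\min_{w\in H^1_0(\W)}\int\tfrac12|\n w|^2-w,\qquad
\En=\lambda_1+\T\tor .
\end{equation}
We write $u_\W$ for a nonnegative first eigenfunction with $\int u_\W^2=1$ and $w_\W$ for the torsion function, both extended by zero. By the Faber-Krahn and Saint-Venant inequalities, balls minimize $\En$ at fixed volume. Brasco, De Philippis, and Velichkov \cite{BDV} proved that the deficit controls the squared volume of the symmetric difference between $\W$ and a suitable ball. Allen, Kriventsov, and Neumayer \cite{AKN,AKN2} proved that it also controls the squared $L^2$ distance between the eigenfunctions. The main theorem of \cite{AKN} is the passage from smooth perturbations of the ball (\emph{linear stability}) to all sets (\emph{nonlinear stability}). In Euclidean space we prove it in the following form.

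\begin{theorem}\label{t:intro}
Let $n\ge2$, $\T\ge0$, and $\gamma\in(0,1)$. Suppose that $|\W\triangle B_R|^2\le C[\En(\W)-\En(B_R)]$ whenever $\W$ has the volume and barycenter of $B_R$ and $\p\W$ is a normal graph over $\p B_R$ with sufficiently small $C^{2,\gamma}$ norm. Then every bounded open set with $|\W|=|B_R|$ satisfies
\[
\inf_{x\in\R^n}\Big(|\W\triangle B_R(x)|^2+\int|u_\W-u_{B_R(x)}|^2\Big)\le C'[\En(\W)-\En(B_R)].
\]
One may take $x$ to be the barycenter of $\W$ if $C'$ is allowed to depend on a bound for the diameter of $\W$.
\end{theorem}

The general statements are Theorem~\ref{t:main} and Corollary~\ref{c:center}. They cover both Riemannian settings of \cite[Theorem 2.14 and Corollary 2.15]{AKN} (we use the arXiv numbering). They assume less, since the hypothesis does not involve eigenfunctions and $\T$ need be neither small nor positive. One point requires a correction. In \cite{AKN} the conclusion is printed with the barycenter and with no restriction on the diameter, and Example~\ref{ex:bary} shows that this fails on $\R^n$. The form with the infimum is the one that appears in the application \cite{AKN2}.

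The proof in \cite{AKN}, like that in \cite{BDV}, uses the selection principle of Cicalese and Leonardi \cite{CL}. A sequence violating the inequality is replaced by minimizers of a penalized functional, which must be shown to exist and to have $C^{2,\gamma}$ boundaries. This auxiliary result, \cite[Theorem 1.1]{AKN}, occupies most of that paper and involves nontangential accessibility, Green's function estimates, boundary Harnack principles, and improvement of flatness. The later Euclidean treatment \cite{AKN3} shortens the argument but keeps this scheme. Guerra, Machado, and Ramos \cite{GMR} recently reproved the theorem of \cite{BDV} without a selection principle and with a computable constant. Their argument applies the strong quantitative isoperimetric inequality to level sets, and their estimate concerns the asymmetry in $\R^n$ and not the eigenfunctions. Our constants, like those of \cite{AKN}, come from compactness.

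We work with the original sequence throughout, so \cite[Theorem 1.1]{AKN} is neither used nor reproved. To explain the idea, take $\T=0$, let $U$ be the minimizer, and extend $u_U$ \emph{smoothly} across $\p U$ to a function $W$. Completing a square expresses the deficit through the excess $\int_\W|\n(u_\W-W)|^2$ and terms without derivatives of $u_\W$. Now follow a normal line to $\p U$ outward. Past its first zero the nonnegative function $u_\W$ cannot decrease on average, whereas $W$ decreases at a definite rate. So the length of the part of $\W$ beyond that zero is bounded by the excess on the line. Since the excess is a quadratic quantity, $\W$ is a normal graph to the accuracy needed to pass to the second variation.

Several ingredients have precedents. Dividing the energy increment by a norm of the perturbation and passing to the limit is the approach of Grabovsky and Mengesha \cite{GM} to strong local minima. Replacing a rough interface by its height along normal lines, with an error controlled by a relative energy, is done for two-phase flows by Fischer and Hensel \cite{FH}. An energy identity built on an extension of the eigenfunction of the ball is used for the Robin problem in \cite{NTV}. The quadratic form in our limit is the usual second shape derivative; see \cite{DL}.

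Section~\ref{s:setup} contains the definitions and the general statements. In Section~\ref{s:rel} we derive the formula for the deficit and test it on smooth graphs. Section~\ref{s:slice}, the core of the paper, treats arbitrary sets. Section~\ref{s:qual} shows by standard methods that minimizing sequences converge, and Section~\ref{s:proofs} concludes. The proofs rely only on Sobolev space theory and classical linear elliptic estimates.

\section{Setup and definitions}\label{s:setup}

Let $(M,g)$ be a smooth, complete, connected Riemannian manifold without boundary, of dimension $n\ge2$, with bounded curvature and positive injectivity radius. Fix $0<v<|M|$ and $\T\ge0$, and define $\En$ by \eqref{e:energy}. Constants may depend on all the fixed data.

\subsection{The energy and its minimizers}
Following \cite{AKN}, we consider two situations.

\emph{Case 1:} $G$ is the isometry group of $M$, the quotient $M/G$ is compact, and $Q=M$.

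\emph{Case 2:} $Q\subseteq M$ is a bounded open set with $|Q|>v$, and $G=\{\mathrm{id}\}$.

A set is \emph{admissible} if it is open, bounded, contained in $Q$, and of volume $v$. Our standing assumption, as in \cite{AKN}, is that $\En$ has a minimizer $U\subset\subset Q$ among admissible sets, that $U$ is smoothly bounded, and that every minimizer agrees up to a null set with an element of $\Min=\{e(U):e\in G\}$. For admissible $\W$ and $U'\in\Min$ define
\begin{gather*}
\delta(\W)=\En(\W)-\En(U),\qquad \alpha(\W)=\inf_{U'\in\Min}|\W\triangle U'|,\\
d_*(\W,U')^2=\int_{\W\triangle U'}\min\{1,d(x,\p U')\}+\int|u_\W-u_{U'}|^2 .
\end{gather*}
This $d_*$ is comparable to the distance of the same name in \cite{AKN}. If $\lambda_1(\W)$ is multiple, any choice of $u_\W$ is allowed.

Write $\Sigma=\p U$. Let $t$ be the signed distance to $\Sigma$, positive outside $U$, and let $\tau=\max\{-1,\min\{t,1\}\}$. For a small $\rho_0\in(0,1)$ we use normal coordinates $(y,t)\in\Sigma\times[-\rho_0,\rho_0]$ on the collar $\{|t|\le\rho_0\}\subseteq Q$. The volume element there is $J\,dt\,dy$, with $J=1+O(t)$ and $\frac12\le J\le2$. A set $S\subseteq\R$ satisfies $|S|^2\le4\int_S|t|\,dt$. Applying this on each normal segment, and using $|\W\triangle U|\le 2v$ outside the collar, gives
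\begin{equation}\label{e:asym}
|\W\triangle U|^2\le C\int_{\W\triangle U}|\tau|\le C\,d_*(\W,U)^2 .
\end{equation}

For a measurable $\ell:\Sigma\to(-\rho_0,\rho_0)$ let
\[
U[\ell]=\{t\le-\rho_0\}\cup\{(y,t):-\rho_0<t<\ell(y)\}.
\]
If $\xi\in C^\infty(\Sigma)$ has mean zero and $s>0$ is small, there is a constant $c(s)=O(s^2)$ for which $U^\xi_s:=U[s\xi+c(s)]$ is admissible.

\begin{definition}\label{d:lin}
$U$ is \emph{linearly stable} if there is $C$ such that, for each $\xi\in C^\infty(\Sigma)$ with mean zero, $\alpha(U^\xi_s)^2\le C\delta(U^\xi_s)$ for all sufficiently small $s>0$.
\end{definition}

Smooth means $C^\infty$ for convenience only. If $\Sigma$ is $C^4$, as in \cite[Theorem 2.13]{AKN}, the proofs apply with test functions $\xi\in C^3$ and $\vp\in C^2$.

\subsection{Main results}
The first result requires no stability hypothesis.

\begin{theorem}\label{t:uncond}
There is $C$ such that, for all admissible $\W$ and all $U'\in\Min$,
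\[
d_*(\W,U')^2+\T\int|w_\W-w_{U'}|^2\le C\big[\delta(\W)+|\W\triangle U'|^2\big].
\]
\end{theorem}

\begin{theorem}\label{t:main}
If $U$ is linearly stable, there is $C$ such that every admissible $\W$ satisfies
\[
\alpha(\W)^2+\inf_{U'\in\Min}d_*(\W,U')^2\le C\delta(\W).
\]
\end{theorem}

\subsection{Set centers}
In \cite{AKN} the comparison set is selected by a \emph{set center}. This is a map $\W\mapsto x_\W$ into a metric space, defined at least when $\alpha(\W)$ is small. We need only the following parts of \cite[Definition A.2]{AKN}:
\begin{enumerate}
\item[(C1)] For each bounded $K\subseteq M$, $d(x_\W,x_{\W'})\le C_K|\W\triangle\W'|$ whenever $\W,\W'\subseteq K$.
\item[(C2)] There is $U_\W\in\Min$ with the same center as $\W$.
\item[(C3)] $|U'\triangle U''|\le C\,d(x_{U'},x_{U''})$ for $U',U''\in\Min$.
\end{enumerate}
In Case 2 the center is constant and $U_\W=U$. When $\alpha(\W)$ is not small, $U_\W$ may be any element of $\Min$.

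\begin{corollary}\label{c:center}
Fix $\gamma\in(0,1)$ and $\varepsilon>0$. Suppose that $|\W\triangle U_\W|^2\le C\delta(\W)$ for every admissible $\W$ whose boundary is a normal graph over $\p U_\W$ with $C^{2,\gamma}$ norm at most $\varepsilon$. Then $U$ is linearly stable, so Theorem~\ref{t:main} applies. Moreover, for each bounded $K$,
\begin{equation}\label{e:center}
|\W\triangle U_\W|^2+d_*(\W,U_\W)^2\le C_K'\,\delta(\W)\qquad\text{for all admissible }\W\subseteq K.
\end{equation}
In Case 2, or if $M$ is compact, or if $C_K$ in \textup{(C1)} is independent of $K$, one constant works for all admissible sets.
\end{corollary}

By \eqref{e:asym}, the hypothesis here follows from that of \cite[Theorem 2.14]{AKN}, which has $d_*(\W,U_\W)$ in place of $|\W\triangle U_\W|$. Theorem~\ref{t:intro} is the case of the Euclidean barycenter, where translation invariance makes $C'_K$ depend only on the diameter of $K$.

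\begin{proof}[Proof of Corollary~\ref{c:center}, assuming Theorems~\ref{t:uncond} and \ref{t:main}]
We claim that
\begin{equation}\label{e:quasi}
|\W\triangle U_\W|\le C_K''\,\alpha(\W)\qquad\text{for admissible }\W\subseteq K.
\end{equation}
This is trivial unless $\alpha(\W)$ is small. In that case any $U'\in\Min$ that meets $\W$ lies in a bounded set $K'\supseteq K$ depending only on $K$. By (C1)--(C3), $|U_\W\triangle U'|\le C\,d(x_\W,x_{U'})\le CC_{K'}|\W\triangle U'|$. The triangle inequality and an infimum over $U'$ give \eqref{e:quasi}.

Now take $\W=U^\xi_s$ and write $U_\W=e_s(U)$. By \eqref{e:quasi}, $|e_s(U)\triangle U|\to0$ as $s\to0$. Through the exponential map, an isometry is determined smoothly by its value and differential at one point. Hence along any sequence $s\to0$, a subsequence of the $e_s$ converges in $C^\infty_{\rm loc}$ to an isometry, which must preserve $U$. Thus $\p U^\xi_s$ and $\p e_s(U)$ both tend smoothly to $\Sigma$, and for small $s$ the first is an $\varepsilon$-small normal graph over the second. The hypothesis now gives linear stability. Finally, \eqref{e:center} follows from Theorem~\ref{t:uncond} with $U'=U_\W$, together with \eqref{e:quasi} and Theorem~\ref{t:main}.
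\end{proof}

\begin{example}\label{ex:bary}
For the barycenter on $\R^n$, the dependence on $K$ cannot be removed. Let $v=|B_R|$. Let $\W_\varepsilon$ be the union of a ball of volume $v-\varepsilon$ centered at $0$ and a ball of volume $\varepsilon$ centered at $(3Rv/\varepsilon,0,\dots,0)$. Then $\delta(\W_\varepsilon)=O(\varepsilon)$. The barycenter is $(3R,0,\dots,0)$, so $U_{\W_\varepsilon}$ is disjoint from $\W_\varepsilon$ and the left side of \eqref{e:center} is at least $4v^2$. On the other hand, the inequality does hold for small normal graphs, by \cite{BDV}, \eqref{e:quasi}, and Theorem~\ref{t:uncond}.
\end{example}

\subsection{Two standard inequalities}
Put $\beta=\frac1{2n}$. By bounded geometry and the Sobolev and H\"older inequalities, there is $r_0>0$ such that
\begin{equation}\label{e:sobloc}
\|f\|_{L^2(S)}\le C|S|^\beta\|f\|_{H^1(B_r(x))}\qquad\text{for }x\in M,\ \ r_0/2\le r\le r_0,\ \ S\subseteq B_r(x).
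\end{equation}
Fix a cover $\mathcal B$ of $M$ by balls of radius $r_0$ with bounded overlap. Summing over it gives
\begin{equation}\label{e:sob}
\|f\|_{L^2(S)}\le C\sup_{B\in\mathcal B}|S\cap B|^\beta\,\|f\|_{H^1(M)}\qquad\text{for }S\subseteq M .
\end{equation}
We also have
\begin{equation}\label{e:poinc}
\|f\|_{L^2}\le C\|\n f\|_{L^2}\qquad\text{if }f\in H^1_0(Q)\text{ and }|\{f\ne0\}|\le v .
\end{equation}
Indeed, on a smooth bounded connected open set of volume greater than $v$, the Poincar\'e inequality holds for all $H^1$ functions vanishing outside a set of measure $v$. In Case 2 one such set contains $Q$. In Case 1, isometric copies of one such set cover $M$ with bounded overlap.

\section{The relative energy}\label{s:rel}

In this section we write the deficit in terms of a smooth extension of the state of $U$, and compute its first two variations along smooth graphs.

It is convenient to combine the eigenfunction and the torsion function. Let $\theta=\sqrt{\T/2}$, and for $V=(V_1,V_2)$ set
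\[
F(V)=\int|\n V|^2-2\theta V_2,\qquad V_\W=(u_\W,\theta w_\W).
\]
Then $\En(\W)=F(V_\W)$ is the minimum of $F$ over $V\in H^1_0(\W;\R^2)$ with $\|V_1\|_{L^2}=1$, and both components of $V_\W$ are nonnegative. By \eqref{e:poinc},
\begin{equation}\label{e:coerc}
\|V\|_{H^1}^2\le C\big(1+F(V)_+\big)\qquad\text{if }V\in H^1_0(Q;\R^2)\text{ and }|\{V\ne0\}|\le v.
\end{equation}

The function $V_U$ is smooth on $\overline U$. Fix $W\in C^\infty_c(M;\R^2)$ with $W=V_U$ on $\overline U$, and put
\[
\lambda=\lambda_1(U),\qquad a=-\p_tW|_\Sigma\in[0,\infty)^2,\qquad \cR=-\Delta W-(0,\theta).
\]
On $\overline U$ we have $\cR=(\lambda u_U,0)$. In particular $\cR$ vanishes on $\Sigma$, so $|\cR|\le C|\tau|$ on $M$.

\begin{lemma}\label{l:id}
Let $\W$ be admissible, $\chi=1_\W-1_U$, and $V\in H^1_0(\W;\R^2)$ with $\|V_1\|_{L^2}=1$. For any constant $\Lambda$,
\begin{equation}\label{e:id}
F(V)-\En(U)=\int_\W|\n(V-W)|^2-\lambda\int(V_1-u_U)^2+\int\chi\,(\Lambda-|\n W|^2)+2\int_{M\sm U}\cR\cdot V .
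\end{equation}
\end{lemma}

\begin{proof}
Expanding the square and integrating by parts on $M$,
\[
F(V)=\int_\W|\n(V-W)|^2-\int_\W|\n W|^2+2\lambda\int u_UV_1+2\int_{M\sm U}\cR\cdot V .
\]
For $\W=U$ and $V=V_U$ this reads $\En(U)=-\int_U|\n W|^2+2\lambda$. Subtract, and use $2\int u_UV_1-2=-\int(V_1-u_U)^2$ and $\int\chi=0$.
\end{proof}

Let $\cX$ be the space of $\vp\in H^1(U;\R^2)$ such that, for some scalar function $\xi$,
\begin{equation}\label{e:X}
\vp=\xi a\ \text{ on }\Sigma,\qquad\int_\Sigma\xi=0,\qquad\int_U\vp_1u_U=0 .
\end{equation}
With $b=-\p_t|\n W|^2\big|_\Sigma$, define the second variation
\[
\cS(\vp)=\int_U\big(|\n\vp|^2-\lambda\vp_1^2\big)+\frac12\int_\Sigma b\,\xi^2 .
\]

\begin{lemma}\label{l:graph}
The following hold.
\begin{enumerate}
\item $|a|^2$ is a positive constant on $\Sigma$, denoted $\Lambda$ from now on. The eigenvalue $\lambda$ is simple, and $V_U$ does not vanish at any point of $U$.
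\item If $\vp\in\cX$ is smooth on $\overline U$, then $\delta(U^\xi_s)\le s^2\cS(\vp)+O(s^3)$.
\item Smooth elements are dense in $\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi$ and $\vp$ be smooth and satisfy \eqref{e:X}. Every smooth $\xi$ of mean zero occurs in this way: extend $\xi a$ to $\overline U$ and subtract a multiple of $(u_U,0)$. Extend $\vp$ smoothly to $M$ and put $\ell_s=s\xi+c(s)$.

Since $W=-ta+O(t^2)$, the function $y\mapsto(W+s\vp)(y,\ell_s(y))$ is $O(s^2)$ in $C^1(\Sigma)$. Subtract it, times a fixed cutoff in $t$, from $W+s\vp$. The first component then has norm $1+O(s^2)$ in $L^2(U^\xi_s)$, by the last condition in \eqref{e:X}. After normalizing it we obtain $V\in H^1_0(U^\xi_s;\R^2)$ with $\|V_1\|_{L^2}=1$ and $V=W+s\vp+O(s^2)$ in $C^1(U^\xi_s)$. The set $U^\xi_s\triangle U$ has volume $O(s)$, and on it $V$, $W$, and $\cR$ are $O(s)$. So \eqref{e:id} gives, for any constant $\Lambda$,
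\begin{equation}\label{e:upper}
0\le\delta(U^\xi_s)\le s^2\int_U\big(|\n\vp|^2-\lambda\vp_1^2\big)+\int_\Sigma\int_0^{\ell_s}(\Lambda-|\n W|^2)J\,dt\,dy+O(s^3).
\end{equation}
The right side is $-s\int_\Sigma|a|^2\xi+O(s^2)$. As $\xi$ is an arbitrary function of mean zero, $|a|^2$ is constant, and it is positive by Hopf's lemma. Taking $\Lambda=|a|^2$, we have $\Lambda-|\n W|^2=bt+O(t^2)$, and \eqref{e:upper} becomes (2).

So far $u_U$ was any nonnegative normalized first eigenfunction. If $\lambda$ were multiple, it would be the first eigenvalue of two components $U_1,U_2$ of $U$. Choose $u_U$ supported in $U_1$. Since $|\n u_U|^2+\theta^2|\n w_U|^2$ is constant on $\Sigma$, Hopf's lemma shows that $\theta|\n w_U|$ is strictly smaller on $\p U_1$ than on $\p U_2$. Exchanging $U_1$ and $U_2$ gives a contradiction. Next, $V_U$ is not identically zero on any component, because $a\neq0$. The strong maximum principle completes (1).

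For (3), extend $a$ smoothly to $\overline U$. Any $\vp\in\cX$ equals $fa+\vp^0$, with $f=a\cdot\vp/\Lambda\in H^1(U)$ and $\vp^0\in H^1_0(U;\R^2)$. Approximate $f$ by smooth functions and $\vp^0$ by test functions. Then restore the two integral conditions by subtracting small multiples of $a$ and $(u_U,0)$.
\end{proof}

By (1), $V_U$ is the only nonnegative minimizer of $F$ among $V\in H^1_0(U;\R^2)$ with $\|V_1\|_{L^2}=1$. We also decrease $\rho_0$ so that
\begin{equation}\label{e:slope}
a(y)\cdot\p_tW(y,t)\le-\Lambda/2\qquad\text{for }|t|\le\rho_0 .
\end{equation}

\section{Slicing and blow-up analysis}\label{s:slice}

The goal of this section is Proposition~\ref{p:blow}, a lower bound for arbitrary sets that matches Lemma~\ref{l:graph}(2). Given an admissible $\W$, write
\[
V=V_\W,\qquad D=V_\W-V_U,\qquad \chi=1_\W-1_U,\qquad Z=1_\W\n(V-W),
\]
so that
\begin{equation}\label{e:gradD}
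\n D=Z+\chi\n W .
\end{equation}
We measure the distance from $\W$ to $U$ by $\s=\s(\W)\ge0$, where
\[
\s^2=\int|Z|^2+|D|^2+\chi\tau .
\]
Note that $\chi\tau=1_{\W\triangle U}|\tau|$. Below, $\rho\in(0,\rho_0)$ is a parameter. Constants $C$, including those implicit in $O(\cdot)$, depend on neither $\rho$ nor $\W$, while $C_\rho$ may depend on $\rho$.

\subsection{Slicing along normal lines}

\begin{lemma}\label{l:slice}
Let $\ell(y)=\int_{-\rho}^\rho\chi(y,t)\,dt\in[-\rho,\rho]$. Then
\begin{gather}
\|\ell\|_{L^2(\Sigma)}\le C\s,\qquad\int_{\{|t|<\rho\}}|D|^2\le C\rho\,\s^2,\label{e:s1}\\
\|\ell a-D(\cdot,-\rho)+D(\cdot,\rho)\|_{L^2(\Sigma)}\le C\sqrt\rho\,\s,\label{e:s2}\\
\big|(\W\triangle U[\ell])\cap\{|t|<\rho\}\big|\le C\s^2 .\label{e:s3}
\end{gather}
\end{lemma}

\begin{proof}
Let $I(y)=\int_{-\rho_0}^{\rho_0}(|Z|^2+|D|^2+\chi t)\,dt$, so that $\int_\Sigma I\le2\s^2$. Let $Z_t$ be the $\p_t$ component of $Z$. For almost every $y$, the functions $V(y,\cdot)$ and $D(y,\cdot)$ are absolutely continuous, $V(y,\cdot)$ is nonnegative, and $V$ and $\p_tV$ vanish at almost every $t$ with $(y,t)\notin\W$. We fix such a $y$, prove pointwise bounds in terms of $I=I(y)$, and integrate them over $\Sigma$.

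As in \eqref{e:asym}, $\int_{-\rho_0}^{\rho_0}|\chi|\,dt\le2\sqrt I$. Hence $\ell^2\le4I$, and \eqref{e:gradD} gives $\int_{-\rho_0}^{\rho_0}|\p_tD|\,dt\le C\sqrt I$. Thus $\sup_t|D|^2\le CI$, which proves \eqref{e:s1}. Since $\p_tW=-a+O(\rho)$ for $|t|<\rho$,
\[
D(y,\rho)-D(y,-\rho)=\int_{-\rho}^\rho Z_t+\chi\,\p_tW\,dt=-\ell a+O(\sqrt{\rho I}),
\]
which proves \eqref{e:s2}.

For \eqref{e:s3}, let $h$ be the first zero of $V(y,\cdot)$ in $[-\rho,\rho]$, with $h=\rho$ if there is none. Put $S=\{t\in(h,\rho):(y,t)\in\W\}$. Up to a null set, the slice of $\W\cap\{|t|<\rho\}$ is $(-\rho,h)\cup S$. So $\ell=h+|S|$, and the slice differs from $(-\rho,\ell)$ by a set of length at most $2|S|$. If $S$ is nonempty, then $V(y,h)=0$. Both $a$ and $V$ have nonnegative components, so \eqref{e:slope} gives
\[
0\le a\cdot V(y,\rho)=\int_Sa\cdot\p_tV\,dt=\int_Sa\cdot Z_t\,dt+\int_Sa\cdot\p_tW\,dt\le\sqrt{\Lambda|S|I}-\frac\Lambda2|S| .
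\]
Therefore $|S|\le4I/\Lambda$.
\end{proof}

\subsection{The blow-up limit}
Set $\kappa_0=\Lambda/(1+\max|\n W|^2)\in(0,1)$.

\begin{proposition}\label{p:blow}
Let $\W_k$ be admissible sets with $0<\s_k=\s(\W_k)\to0$. There is $\vp\in\cX$, with $\vp=\xi a$ on $\Sigma$, such that along a subsequence
\begin{equation}\label{e:b1}
\s_k^{-1}\big|\W_k\triangle U[\s_k\eta]\big|\to\|\xi-\eta\|_{L^1(\Sigma)}\qquad\text{for every }\eta\in C^\infty(\Sigma),
\end{equation}
and, for every $\kappa\in[0,\kappa_0]$,
\begin{equation}\label{e:b2}
\liminf_{k\to\infty}\frac{\delta(\W_k)}{\s_k^2}\ge\cS(\vp)+\kappa\Big(1-\|\vp\|_{H^1(U)}^2-\tfrac12\|\xi\|_{L^2(\Sigma)}^2\Big).
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $k$. Limits and the symbol $o(\cdot)$ refer to $k\to\infty$ with $\rho$ fixed.

\smallskip
\emph{Step 1: Convergence away from $\Sigma$.} We have
\begin{equation}\label{e:far}
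|(\W\triangle U)\cap\{|t|\geq\rho\}|\le\s^2/\rho .
\end{equation}
By \eqref{e:gradD}, $D/\s$ is therefore bounded in $H^1(\{|t|>\rho\})$ for each $\rho$. Along a diagonal subsequence it converges to some $\vp$, weakly in $H^1(\{t<-\rho\})$ and strongly in $L^2(\{t<-\rho\})$, for every $\rho$.

Outside $U$ we have $D=V$. Let $\zeta$ be a smooth function of $t$ with values in $[0,1]$, equal to $0$ for $t\le\rho/2$ and to $1$ for $t\ge\rho$. Then $\|\zeta V\|_{H^1(M)}\le C_\rho\s$. Apply \eqref{e:sob} to $\zeta V$ on $\W\cap\{t>\rho\}$, and then use H\"older's inequality and \eqref{e:far}. We get
\begin{equation}\label{e:out}
\|V\|_{L^2(\{t>\rho\})}=o(\s),\qquad\|V\|_{L^1(\{t>\rho\})}=o(\s^2)\qquad\text{for every }\rho .
\end{equation}
Extend $\vp$ by zero outside $U$. Since $\rho$ is arbitrary in \eqref{e:s1}, it follows that
\begin{equation}\label{e:L2}
D/\s\to\vp\quad\text{in }L^2(M).
\end{equation}
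The normalization gives $2\int D_1u_U=-\int D_1^2=O(\s^2)$, so $\int\vp_1u_U=0$.

On $H=\{t\leq-\rho\}\sm\W$ we have $|D|=|V_U|\ge1/C_\rho$, by Lemma~\ref{l:graph}(1). Since $|H|\to0$, \eqref{e:L2} yields
\begin{equation}\label{e:holes}
|H|\le C_\rho\int_H|D|^2=o(\s^2).
\end{equation}
Thus \eqref{e:gradD} shows that $Z/\s\rightharpoonup\n\vp$ in $L^2(\{t<-\rho\})$. As $\|Z/\s\|_{L^2}\le1$, we conclude that $\vp\in H^1(U;\R^2)$.

\smallskip
\emph{Step 2: The boundary values.} By compactness of the trace, $D(\cdot,-\rho)/\s\to\vp(\cdot,-\rho)$ and $D(\cdot,\rho)/\s\to0$ in $L^2(\Sigma)$. Also, $\vp(\cdot,-\rho)$ is within $C\sqrt\rho$ of the inner trace $\vp|_\Sigma$ in $L^2(\Sigma)$. So \eqref{e:s2} gives $\limsup\|\ell a/\s-\vp|_\Sigma\|_{L^2(\Sigma)}\le C\sqrt\rho$. Since $\vp$ does not depend on $\rho$, its trace has the form $\xi a$, and
\begin{equation}\label{e:ell}
\limsup\|\ell/\s-\xi\|_{L^2(\Sigma)}\le C\sqrt\rho .
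\end{equation}
By \eqref{e:s3} and \eqref{e:far}, $|\W\triangle U[\ell]|\le C_\rho\s^2$. Using $J=1+O(t)$ and $\|\ell\|_{L^2}\le C\s$, we find
\[
0=|\W|-|U|=\int_\Sigma\ell+o(\s),\qquad|\W\triangle U[\s\eta]|=\int_\Sigma|\ell-\s\eta|+o(\s).
\]
Divide by $\s$, use \eqref{e:ell}, and let $\rho\to0$. This gives $\int_\Sigma\xi=0$, so that $\vp\in\cX$, and it gives \eqref{e:b1}.

\smallskip
\emph{Step 3: The lower bound.} Put $P=\Lambda-|\n W|^2-\kappa\tau$. By \eqref{e:id},
\begin{equation}\label{e:split}
\delta(\W)-\kappa\s^2=(1-\kappa)\int|Z|^2+\int\chi P-\int\big(\lambda D_1^2+\kappa|D|^2\big)+2\int_{M\sm U}\cR\cdot V .
\end{equation}
The third term on the right passes to the limit by \eqref{e:L2}. The fourth is $o(\s^2)$, because $\|\cR\|_{L^2(\W\sm U)}\le C\s$ and $\|V\|_{L^2(M\sm U)}=o(\s)$. We estimate the first two in three regions.

In the interior, \eqref{e:holes} and weak lower semicontinuity give
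\[
(1-\kappa)\int_{\{t<-\rho\}}|Z|^2+\int_{\{t<-\rho\}}\chi P\ \ge\ (1-\kappa)\s^2\int_{\{t<-\rho\}}|\n\vp|^2-o(\s^2).
\]

In the collar, $P=(b-\kappa)t+O(t^2)$, and in particular $|P|\le C\rho$. By \eqref{e:s3}, replacing $\W$ by $U[\ell]$ costs $O(\rho\s^2)$. Hence
\[
\int_{\{|t|<\rho\}}\chi P=\int_\Sigma\int_0^\ell PJ\,dt\,dy+O(\rho\s^2)=\frac12\int_\Sigma(b-\kappa)\ell^2+O(\rho\s^2).
\]

In the exterior, expand the square, integrate by parts, and use \eqref{e:out} with $\rho/2$ in place of $\rho$:
\[
\int_{\{t>0\}}|Z|^2\ge\int\zeta|Z|^2\ge\int_\W\zeta|\n W|^2+2\int V\cdot\dvg(\zeta\n W)\ge\int_{\W\cap\{t>\rho\}}|\n W|^2-o(\s^2).
\]
By the choice of $\kappa_0$, it follows that
\[
(1-\kappa)\int_{\{t>0\}}|Z|^2+\int_{\{t>\rho\}}\chi P\ \ge\int_{\W\cap\{t>\rho\}}\big(\Lambda-\kappa|\n W|^2-\kappa\tau\big)-o(\s^2)\ \ge\ -o(\s^2).
\]

Insert these three estimates in \eqref{e:split}, divide by $\s^2$, and use \eqref{e:ell}:
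\[
\liminf\frac{\delta(\W)}{\s^2}-\kappa\ge(1-\kappa)\int_{\{t<-\rho\}}|\n\vp|^2-\int_U\big(\lambda\vp_1^2+\kappa|\vp|^2\big)+\frac12\int_\Sigma(b-\kappa)\xi^2-C\sqrt\rho .
\]
Letting $\rho\to0$ proves \eqref{e:b2}.
\end{proof}

\section{Convergence of minimizing sequences}\label{s:qual}

It remains to supply the following qualitative fact.

\begin{proposition}\label{p:qual}
If $\W_k$ are admissible and $\delta(\W_k)\to0$, then $\alpha(\W_k)\to0$.
\end{proposition}

Uniqueness was assumed only among bounded open sets, so we must check that weak limits are carried by such sets. The tools are familiar: concentration compactness \cite{Lions}, a flow that restores the volume (compare \cite{BHP,LS}), harmonic replacement as in \cite[Lemma 3.10]{AKN}, and a truncation argument as in \cite[Lemma 5.3]{BDV}.

\begin{proof}
Call the problem \emph{unconfined} if we are in Case 1 and $M$ is noncompact. In that case let $N=M\times\mathbb N$ be a disjoint union of copies of $M$, which we call sheets, at infinite distance from one another. Otherwise let $N=Q$. The inequalities \eqref{e:sob} and \eqref{e:coerc} remain valid on $N$. We minimize $F$ over
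\[
\cA=\{V\in H^1_0(N;\R^2):V_1,V_2\ge0,\ \|V_1\|_{L^2}=1,\ |\{V\ne0\}|\le v\}.
\]

\smallskip
\emph{Step 1: Limits of minimizing sequences.} A minimizing sequence $V^k$ is bounded in $H^1$. Except in the unconfined case, Rellich's theorem and Fatou's lemma show that a subsequence converges almost everywhere to a minimizer.

In the unconfined case, cover every sheet by the balls of $\mathcal B$. For each $k$, choose distinct balls $B_{r_0}(x^1_k),B_{r_0}(x^2_k),\dots$ of this cover successively, each maximizing the measure of its intersection with $\{V^k\ne0\}$. Any ball other than the first $j$ meets this set in measure at most $C/j$. By \eqref{e:sob} and H\"older's inequality,
\begin{equation}\label{e:tight}
\text{the $L^2$ and $L^1$ norms of $V^k$ outside the first $j$ balls are at most }Cj^{-\beta}.
\end{equation}
Pass to a subsequence along which every $d(x^i_k,x^j_k)$ converges in $[0,\infty]$, and call $i$ and $j$ equivalent if the limit is finite. For one index $i$ in each class, choose isometries $e^i_k$ from $M$ onto the sheet of $x^i_k$ such that $(e^i_k)^{-1}(x^i_k)$ stays in a fixed compact set. Along a further subsequence, each $V^k\circ e^i_k$ converges weakly in $H^1(M)$, in $L^2_{\rm loc}$, and almost everywhere. Place these limits on separate sheets to form a function $V$ on $N$.

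For a compact $K\subseteq M$, any finitely many of the sets $e^i_k(K)$ are eventually disjoint. Hence the Dirichlet energy and the measure of $\{V^k\neq0\}$ are lower semicontinuous. By \eqref{e:tight}, also $\|V_1\|_{L^2}=1$ and $\int V_2=\lim\int V^k_2$. So $V$ is a minimizer.

\smallskip
In Steps 2--4 we fix any minimizer $V$ and put $A=\{V\ne0\}$. We show that
\begin{equation}\label{e:open}
V\in H^1_0(O;\R^2)\quad\text{for an open set $O\subseteq N$ with $|O|\le v$, which meets finitely many sheets in bounded sets.}
\end{equation}
Here $Q$ counts as a single sheet when $N=Q$. If $1_A$ is almost everywhere constant on each component of $N$, we are in Case 2 and may take for $O$ a union of components of $Q$. Otherwise there is a smooth vector field $X$, compactly supported in $N$, with $\int_A\dvg X=1$. Let $\Phi_s$ be its flow.

\smallskip
\emph{Step 2: Removing the volume constraint.} Write $\tilde F(V')=F(V'_1/\|V'_1\|_{L^2},V'_2)$. Let $V'=V+\psi$ be nonnegative, with $\psi\in H^1_0(N;\R^2)$ supported in a ball of radius $r_0$. Put $A'=\{V'\ne0\}$ and $m=|A'\triangle A|$, and assume that $m$ and $\|\psi\|_{H^1}$ are small. A change of variables gives
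\[
|\Phi_s(A')|=|A'|+s+O\big(|s|(m+|s|)\big),\qquad
\tilde F(V'\circ\Phi_s^{-1})=\tilde F(V')-\mu s+O\big(|s|(\|\psi\|_{H^1}+|s|)\big),
\]
where $-\mu$ is the derivative of $\tilde F(V\circ\Phi_s^{-1})$ at $s=0$. Taking $\psi=0$ and $s<0$ shows that $\mu\ge0$. In general there is $s=|A|-|A'|+O(m^2)$ with $|\Phi_s(A')|=|A|$, and then $F(V)\le\tilde F(V'\circ\Phi_s^{-1})$. Expanding $\tilde F(V')$, we obtain
\begin{equation}\label{e:pen}
\int|\n V|^2+\mu|A|\le\int|\n V'|^2+\mu|A'|+C\int(1+|V|+|\psi|)|\psi|+Cm\big(m+\|\psi\|_{H^1}\big),
\end{equation}
with $C$ independent of the ball.

\smallskip
\emph{Step 3: Continuity.} Replacing a component $V_i$ by $(V_i-s\eta)_+$, with $s>0$ and $\eta\ge0$ a test function, does not enlarge $A$. Letting $s\to0$ gives $-\Delta V_1\le\lambda'V_1$ and $-\Delta V_2\le\theta$ in $N$, where $\lambda'=\int|\n V_1|^2$. So $V$ is locally bounded, by the local maximum principle \cite[Theorem 8.17]{GT}.

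Let $V'$ be the harmonic replacement of $V$ in a small ball $B_r\subset\subset N$. Then $\int|\n V|^2-|\n V'|^2=\int|\n\psi|^2$, and locally uniformly we have $|\psi|\le C$, $m\le Cr^n$, and $\int|\psi|\le Cr^{n/2+1}\|\n\psi\|_{L^2}$. Also $\|\n\psi\|_{L^2}\le\|\n V\|_{L^2(B_r)}$ is small. Since $n\ge2$, \eqref{e:pen} and Young's inequality give
\[
\int_{B_r}|\n(V-V')|^2\le C\big(\mu r^n+r^{n+2}\big).
\]
By the Morrey--Campanato iteration \cite[Chapter 3]{HL}, a locally uniform bound $Cr^n$ for this quantity implies that $V$ is continuous, and a bound $Cr^{n+2}$ implies that $V$ is $C^1$. Thus $V$ is continuous in $N$, and is $C^1$ if $\mu=0$. In particular $A$ is open and $V\in H^1_0(A;\R^2)$. This proves \eqref{e:open} except in the unconfined case.

\smallskip
\emph{Step 4: Boundedness in the unconfined case.} The open set $\{V_1>0\}$ is nonempty and contains no whole sheet. So it contains a small ball that touches its boundary. In this ball $-\Delta V_1=\lambda'V_1>0$. By Hopf's lemma, the nonnegative function $V_1$ is not differentiable at the touching point. Hence $\mu>0$.

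Fix $x\in N$ and put $\omega(r)=\int_{B_r(x)}(|\n V|^2+|V|^2+1_A)$. Suppose that $\omega=\omega(r)$ is small and positive, and that $r\le r_0$ and $r'=r-\omega^{\beta/2}\ge r_0/2$. By \eqref{e:sobloc}, $\|V\|_{L^2(B_r(x))}\le C\omega^{1/2+\beta}$. Take $\psi=-\eta V$, where $\eta$ is the radial cutoff that decreases linearly from $1$ at radius $r'$ to $0$ at radius $r$. Then $m=|A\cap B_{r'}(x)|\le\omega$, and
\[
\big\||V|\,\n\eta\big\|_{L^2}\le C\omega^{(1+\beta)/2},\qquad\|\psi\|_{H^1}\le C\omega^{1/2},\qquad\int(1+|V|+|\psi|)|\psi|\le C\omega^{1+\beta}.
\]
So \eqref{e:pen} gives $\int_{B_{r'}(x)}|\n V|^2+\mu m\le C\omega^{1+\beta/2}$, and therefore $\omega(r')\le C\omega^{1+\beta/2}\le\omega/2$. If $\omega(r_0)$ is small enough, we can iterate this starting from $r_0$, and the radius decreases in total by at most $C\omega(r_0)^{\beta/2}<r_0/2$. Thus $\omega(r_0/2)=0$. Since $\omega(r_0)$ is small for all $x$ outside a compact subset of $N$, the set $A$ is relatively compact. This proves \eqref{e:open}.

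\smallskip
\emph{Step 5: Conclusion.} In the unconfined case, use isometries to move the finitely many nonzero pieces of $V$ to disjoint positions in $M$. They can be placed as far apart as we like. In all cases, enlarge $O$ to an admissible set $\W$ by adding $Q\cap B_r(x)$ for a suitable $r\geq0$. Then
\[
\En(U)\le\En(\W)\le F(V)=\min_{\cA}F\le\En(U).
\]
So $\min_\cA F=\En(U)$, and $\W$ agrees up to a null set with some $U'\in\Min$. As $U'$ has a fixed diameter, there was only one piece. Moreover $V$ vanishes almost everywhere outside the smooth set $U'$, so it belongs to $H^1_0(U';\R^2)$ and equals $V_{U'}$.

We now know that $V_{\W_k}$ is a minimizing sequence in $\cA$. By Step 1, after applying isometries in $G$ and passing to a subsequence, $V_{\W_k}\to V_{U'}$ almost everywhere for some $U'\in\Min$. Since $V_{U'}$ vanishes nowhere in $U'$, we get $|\W_k\triangle U'|=2|U'\sm\W_k|\to0$. The same reasoning applies to every subsequence.
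\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

Both theorems now follow from Proposition~\ref{p:blow} by contradiction.

\begin{proof}[Proof of Theorem~\ref{t:uncond}]
By invariance under $G$ we may take $U'=U$. It suffices to prove
\begin{equation}\label{e:garding}
\s(\W)^2\le C\big[\delta(\W)+|\W\triangle U|^2\big].
\end{equation}
If this fails, there are admissible sets with $\delta(\W_k)+|\W_k\triangle U|^2<\s_k^2/k$. By \eqref{e:coerc}, $\s_k^2\le C(1+\delta(\W_k))$. Hence $\delta(\W_k)\to0$ and $|\W_k\triangle U|\to0$.

We first check that $\s_k\to0$. The functions $V_{\W_k}$ are bounded in $H^1(M)$, and by \eqref{e:sob} they tend to zero in $L^2(M\sm U)$ and $L^1(M\sm U)$. So a subsequence converges weakly in $H^1$, and strongly in $L^2$ and $L^1$, to a nonnegative $V\in H^1_0(U;\R^2)$ with $\|V_1\|_{L^2}=1$ and $F(V)\le\En(U)$. Thus $V=V_U$. The Dirichlet energies converge as well, so the convergence is strong in $H^1$. By \eqref{e:gradD}, $\s_k\to0$.

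Let $\vp$ and $\xi$ be given by Proposition~\ref{p:blow}. From \eqref{e:b1} with $\eta=0$ we get $\xi=0$, so $\vp\in H^1_0(U;\R^2)$. From \eqref{e:b2} with $\kappa=0$ we get $\int_U|\n\vp|^2-\lambda\vp_1^2\le0$. Since $\vp_1$ is orthogonal to $u_U$ and $\lambda$ is simple, $\vp=0$. But then \eqref{e:b2} with $\kappa=\kappa_0$ reads $0\ge\kappa_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:uncond} it suffices to show that $\alpha(\W)^2\le C\delta(\W)$. Suppose instead that $\delta(\W_k)<\alpha_k^2/k$, where $\alpha_k=\alpha(\W_k)$. Then $\delta(\W_k)\to0$, and $\alpha_k\to0$ by Proposition~\ref{p:qual}. After applying isometries we may assume $|\W_k\triangle U|\le2\alpha_k$. By \eqref{e:garding},
\[
0<\s_k\le C\alpha_k\to0,
\]
and by \eqref{e:asym}, $\delta(\W_k)=o(\s_k^2)$. Proposition~\ref{p:blow} with $\kappa=0$ provides $\vp\in\cX$ with $\cS(\vp)\le0$.

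Let $\vp'\in\cX$ be smooth, with $\vp'=\eta a$ on $\Sigma$. The set $U^\eta_{\s_k}$ differs from $U[\s_k\eta]$ by a volume $O(\s_k^2)$. By the triangle inequality and linear stability, for large $k$,
\[
\frac{\s_k}C\le\alpha_k\le|\W_k\triangle U^\eta_{\s_k}|+\alpha(U^\eta_{\s_k})\le\big|\W_k\triangle U[\s_k\eta]\big|+C\,\delta(U^\eta_{\s_k})^{1/2}+o(\s_k).
\]
Divide by $\s_k$, and use \eqref{e:b1} and Lemma~\ref{l:graph}(2):
\[
\frac1C\le\|\xi-\eta\|_{L^1(\Sigma)}+C\,\cS(\vp')^{1/2},
\]
with $C$ independent of $\vp'$. By Lemma~\ref{l:graph}(3) we may let $\vp'\to\vp$ in $H^1(U;\R^2)$. Then $\eta\to\xi$ in $L^2(\Sigma)$ and $0\le\cS(\vp')\to\cS(\vp)\le0$. So the right side tends to zero, which is a contradiction.
\end{proof}

\end{document}
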